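# Nash Bargaining Is Optimal: The Factor-Two Threshold for Fair and Efficient Lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-sided matching market with cardinal utilities, an envy-free and Pareto-optimal lottery always exists, but finding one is PPAD-complete. Nash bargaining gives a Pareto-optimal lottery that is envy-free up to a factor of 2. We prove that this factor is the exact computational threshold. For every fixed $\alpha<2$, finding a Pareto-optimal, $\alpha$-envy-free lottery is PPAD-complete. For $\alpha\ge2$ it takes polynomial time.

## 1. Introduction

A *one-sided matching market* has equally many agents and goods, and rational utilities $u_{ig}\ge0$ given in binary. A lottery over matchings is described by a doubly stochastic matrix $x$. Write $u_i(x_j)=\sum_g u_{ig}x_{jg}$ and $U_i=u_i(x_i)$. The lottery is *$\alpha$-envy-free* ($\alpha$-EF) if $u_i(x_j)\le\alpha U_i$ for all $i,j$. It is *Pareto-optimal* (PO) if no lottery increases some $U_i$ without decreasing another.

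**Previous results.** Hylland and Zeckhauser [1] proved that 1-EF and PO lotteries exist, and Cole and Tao [2] extended this to general fair division problems. Caragiannis, Hansen and Rathi [3] placed the search problem in PPAD, in a partition-based model whose single-partition case is the matching market. They asked for its precise complexity.

Tröbst and Vazirani [4] proved PPAD-hardness for $\alpha=1$ and asked what is the best one can do in polynomial time. They showed that the Nash bargaining solution is 2-EF. With [5], this gives a $(2+\varepsilon)$-EF and PO lottery in polynomial time. To our knowledge, no hardness was known for any constant $\alpha>1$, and no polynomial-time algorithm for any $\alpha<2$.

Other work studies different relaxations. Garg, Tao and Végh [6] obtain exact envy-freeness with approximate efficiency. Additively approximate Hylland–Zeckhauser equilibria have both hardness results [7, 8, 9] and algorithms [10]. Those hardness results concern prices with nearly equal budgets, which an $\alpha$-EF lottery need not have.

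**Our result** settles every value of $\alpha$.

> **Theorem.** Fix a rational $\alpha\ge1$. Finding an $\alpha$-EF and PO lottery in a one-sided matching market is PPAD-complete if $\alpha<2$, and solvable in polynomial time if $\alpha\ge2$. The same holds in the model of [3] with nonnegative utilities.

Membership in PPAD follows from [3]. The endpoint $\alpha=2$ is a small sharpening of [4], proved in Section 7. The main contribution is the hardness, which uses no PCP-type assumption. It does use exact Pareto optimality and binary-encoded utilities; we make no claim for polynomially bounded integer utilities.

**Idea of the proof.** A PO lottery is supported by welfare weights and prices. We amplify the price at which somebody must hold almost a whole unit of certain goods, called tokens.

Suppose tokens are held at price $P$. Take agents who value tokens at almost 2 and their own good at 1. If their own good is free, they are too envious unless their weight exceeds $P$ by a fixed factor. If their good is scarce and the weights stay high, its price also exceeds $P$. Substitutes for it then serve as new, dearer tokens. After constantly many rounds somebody holds a bundle that is envied by a factor above 2.

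A lottery could escape this argument in two ways.

1. It could give a few agents low weights and let them absorb the scarcity. We prevent this with a ladder of ever smaller populations, controlled by a hard Brouwer function.
2. It could spread the new tokens thinly over many agents. We prevent this with a continuous tie-breaking rule for which large ties are hard to find.

The tie-breaking rule is inspired by the hardness of approximate Sperner [13]. The use of supporting prices and a universally liked good follows [4].

## 2. Preliminaries

Fix $\alpha=2-\varepsilon$ with $0<\varepsilon\le1$. Put
$$B=100,\qquad L=\lceil20/\varepsilon\rceil,\qquad \Delta=1/L.$$
Let $\operatorname{clip}$ denote coordinatewise truncation to $[0,1]$.

### Source problems

In Pure-Circuit, $n$ nodes take values in $\{0,1,\bot\}$, and each node is the output of exactly one gate. A NOR gate must output 1 if both inputs are 0, and 0 if some input is 1. A PURIFY gate has one input and two outputs. At least one output must be a bit, and both must equal the input if the input is a bit. Finding a satisfying assignment is PPAD-complete [11]. Fix an instance.

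Define $\psi:[0,1]^n\to[0,1]^n$ as follows. The output of a NOR gate with inputs $u,v$ gets $\operatorname{clip}(2-3\max(X_u,X_v))$. The outputs of a PURIFY gate with input $u$ get $\operatorname{clip}(4X_u-1)$ and $\operatorname{clip}(4X_u-2)$. If $\|X-\psi(X)\|_\infty\le1/10$, we solve the instance by reading values at most $0.1$ as 0, values at least $0.9$ as 1, and the rest as $\bot$.

Mehta [12] proved that finding an exact fixed point of a map $[0,1]^2\to[0,1]^2$ is PPAD-hard when the map is a circuit over addition, maximum, rational constants and rational scaling. So we can build such a map $\varphi$ whose fixed points also solve our instance.

We call a $1/10$-approximate fixed point of $\psi$, or a fixed point of $\varphi$, a *solution*.

### Supporting prices

We allow each good $g$ a polynomially bounded integer supply $s_g$, and we allow goods to stay unsold. An agent's unused probability mass is placed on an outside option $\varnothing$, of utility and price 0.

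This reduces to the standard model. Split goods into copies, add one worthless dummy good per agent, and add one indifferent dummy agent per copy. Restricting an $\alpha$-EF and PO lottery to the original agents and goods preserves both properties.

Agent $i$ *likes* $g$ if $u_{ig}>0$, and *holds* $g$ if $x_{ig}>0$. Unspecified utilities are zero. Replacing zero-utility holdings by $\varnothing$ preserves both properties, so we assume that agents hold only goods they like, or $\varnothing$.

A PO allocation maximizes $\sum_iw_iU_i$ for some weights $w_i>0$. LP duality gives prices $p_g\ge0$ and numbers $q_i\ge0$ such that goods of positive price are sold out and
$$w_iu_{ig}-p_g\le q_i\quad\text{for all $g$, including $\varnothing$, with equality if $i$ holds $g$.}$$
Given $x$, such $(w,p,q)$ can be found by linear programming. We use three immediate consequences.

- **(P1)** If $i$ holds $g$, then $p_{g'}-p_g\ge w_i(u_{ig'}-u_{ig})$ for all $g'$. In particular $p_g\le w_iu_{ig}$.
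- **(P2)** $p_g\ge w_i(u_{ig}-U_i)$ for all $i,g$, because $q_i\le w_iU_i$.
- **(P3)** If $i$ holds $g$ and $0<u_{ig}\le u_{ic}$, then $p_g/u_{ig}\le p_c/u_{ic}$.

### Reference agents and currencies

The market contains one unit of a good $h$, and $\Lambda$ identical *reference agents* with utility $\Lambda$ for it. Write $\rho_g$ for their utility for $g$.

Some goods are *currencies*. A currency $c$ has a *face value* $\kappa_c\ge16B$, reference utility $\rho_c=\kappa_c/B$, and *rate* $\pi(c)=p_c/\kappa_c$. We also count $h$ as a currency, with $\kappa_h=\rho_h=\Lambda$.

The integer $\Lambda$ is chosen last. It exceeds the number of other agents, 100 times the total supply, and $100\sum_{g\ne h}s_g\rho_g$. In particular, no face value exceeds $\Lambda$.

Throughout Sections 2–6, $x$ is an arbitrary $\alpha$-EF and PO allocation with supporting $(w,p,q)$.

**Lemma 1.** We can normalize $\pi(h)=1$. Then:

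- (a) Every agent's bundle has reference utility at most 4. Hence it contains currencies of total face value at most $4B$.
- (b) $U_i\ge u_{ih}/(4\Lambda)$ for all $i$.
- (c) $p_g\ge\rho_g$ for all $g$, with equality if a reference agent holds $g$.

*Proof.* Some reference agent holds $\varnothing$, so $p_h>0$ and $h$ is sold out. Somebody holds at least $1/(2\Lambda)$ of $h$, which gives (b). The average utility of the reference agents is at most 2, which gives (a).

By the choice of $\Lambda$, some reference agent holds $\varnothing$ and gets less than $1/4$ from goods other than $h$. By (b) she holds $h$. So she has $q_i=0$ and $w_i=1$, and therefore $p_g\ge\rho_g$. The equality statement is (P3). ∎

Thus every rate is at least $1/B$, and no reference agent holds a currency $c\ne h$ of larger rate. Call a set of at most $s_c\kappa_c/(8B)$ agents *light* for $c$. By (a), a light set holds at most half of the supply of $c$.

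## 3. Exact computation with prices

Despite the slack in the envy constraints, prices can be forced to evaluate a circuit exactly, at a small scale.

The agents introduced in this section are *helpers*. Each has a *base* currency. If the base is not $h$, the helper also has utility $\Lambda/B$ for $h$. By Lemma 1(b), every helper has utility at least $1/(4B)$.

A *bid of $u$ on $g$ in base $b$* is a group of helpers with utility $\kappa_b$ for $b$ and $u$ for $g$.

**Lemma 2.** Suppose $\pi(b)<B$, and either $u\le\kappa_b$ or $g$ is a currency.

- (a) If the bidders hold at most $s$ units of $g$ and number more than $16Bs\max(1,u)$, then $p_g\ge u\pi(b)$.
- (b) If some bidder holds $g$, then $p_g\le u\pi(b)$.

*Proof.* (a) Some bidder gets mass and utility below $1/(16B)$ from $g$. Her currencies have mass at most $1/4$, so she holds $\varnothing$. Thus $q_i=0$ and $w_i\le\pi(b)<B$. If $b\ne h$, this prevents her from holding $h$. She must therefore hold $b$. So $w_i=\pi(b)$ and $p_g\ge u\pi(b)$.

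(b) If $u\le\kappa_b$, use (P3). Otherwise the bidder likes only currencies, so she holds $\varnothing$, and $p_g=w_iu\le u\pi(b)$. ∎

Unless stated otherwise, a bid has just enough bidders for (a) with $s=s_g$.

### A gate

Take a currency $b\ne h$, a nonempty set $I$ of currencies, an integer $s\ge1$, and a rational $\lambda$ with $0<|\lambda|\le1/(40B^3\kappa_b)$. Put $\theta=1/(8B)$. Add the following.

- A currency $o$ of supply $s$, with $\kappa_o=\kappa_b/2$ if $\lambda>0$ and $\kappa_o=2\kappa_b$ if $\lambda<0$.
- A good $z$ of supply $16Bs\kappa_o+1$.
- $16Bs\kappa_o$ helpers with base $b$, called *levers*. They have utility $\theta$ for $z$, $\kappa_b+\theta$ for $b$, and $\kappa_o+\theta$ for $o$.
- For each $a\in I$, a bid of $u=\lambda/(1/\kappa_o-1/\kappa_b)$ on $z$ in base $a$, with $3000B^3s$ bidders.

Note that $0<u\le1/(20B^3)$.

**Lemma 3.** Suppose $\pi(b)\in[2/B,B/2]$ and all rates in $I$ are below $B$. Suppose the agents who like $o$, other than these levers and the reference agents, are light for $o$. Then
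$$\pi(o)=\pi(b)+\lambda\max_{a\in I}\pi(a).$$

*Proof.* Every lever has utility above $\theta$, so she holds a currency and has weight at least $1/(2B)$. The levers cannot exhaust $z$. So either $p_z=0$ or a bidder holds $z$, and in both cases
$$p_z\le u\max_{a\in I}\pi(a)<\theta/(2B).$$
Hence no lever holds $\varnothing$. A lever's currencies have mass at most $8B/\kappa_o\le1/2$. So every lever holds $z$, and together they leave at most $1+128B^2s$ units of it. Lemma 2(a) now gives $p_z=u\max_{a\in I}\pi(a)$.

By (P1), every lever has weight at most $w^*=(p_b-p_z)/\kappa_b<B$, so none holds $h$. Some lever holds at most $1/(16B\kappa_o)$ of $o$, and thus gets less than $1/(4B)$ from $o$ and $z$ together. She holds $b$ and has weight $w^*$. Therefore $p_o\ge p_z+\kappa_ow^*$, which says
$$\pi(o)\ge\pi(b)+\lambda\max_{a\in I}\pi(a)>1/B.$$
So no reference agent holds $o$, and by lightness some lever does. She also holds $z$ and has weight at most $w^*$. This gives the reverse inequality. ∎

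### Circuits

A *circuit* has gates of two kinds: rational affine functions of two values, and maxima of any number of values. Minima and clipping can be expressed with these. We take circuits to be layered, with the inputs in layer 1.

**Lemma 4.** There is an absolute constant $C$ with the following property. Let $F$ be a circuit with $t$ layers and at most $\sigma$ gates and wires. Let $V\ge1$ bound the absolute values of its coefficients, and of all its values on inputs in $[0,B]$. Choose a currency for each input, a base currency $b_j$ for each output, and integers $K\ge C\sigma$ and $S\ge1$.

We can add $O(\sigma KS)$ helpers and units of goods, including output currencies $o_j$, such that
$$\pi(o_j)=\pi(b_j)+\eta F_j(\text{input rates}),\qquad \eta=(CKV)^{-t-1}.$$
This holds provided that:

- the input rates are below $B$, and the base rates lie in $[4/B,B/4]$;
- among the other non-reference agents, at most $KS/C$ like each $o_j$, and none likes any other new good.

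Reading an input uses $O(\sigma S)$ helpers, independently of $K$. All utilities have polynomial encoding length.

*Proof.* We first build a *block*. Its output rate is a given base rate $\pi(b)$ plus at most three terms of the form $\lambda'\max_{a\in I}\pi(a)$, with $|\lambda'|\le3/(CK)$.

Let $C_1=256B^2$. Create a currency $b'$ with face value $K$ and supply $C_1^3S$, and bid $K$ on it in base $b$. Follow it with one gate per nonzero term, each using the previous currency as its base. The successive supplies are $C_1^2S$, $C_1S$ and $S$.

Each gate's levers are light for its base. Lemma 2(a) gives $\pi(b')\ge\pi(b)>1/B$. So a bidder holds $b'$, and $\pi(b')=\pi(b)$. Face values stay in $[K/8,8K]$ and rates stay in $[2/B,B/2]$. Lemma 3 thus applies to each gate in turn, as long as at most $KS/(64B)$ further agents like the last currency.

Put $\lambda=1/(CKV)$. Represent a value $v$ in layer $k$ by a currency of rate $1+\lambda^kv$, produced by a block with base $h$. An input needs a single term. If $\pi,\pi'$ represent $v,v'$ in layer $k$, then $av+a'v'+a''$ is represented by
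$$1+\lambda a\pi+\lambda a'\pi'+(\lambda^{k+1}a''-\lambda a-\lambda a')\pi(h).$$
A maximum is represented by $1+\lambda\max_i\pi_i-\lambda\pi(h)$. For output $j$, represented by $\pi$, use a last block with rate $\pi(b_j)+\lambda\pi-\lambda\pi(h)$.

Each wire adds $O(S)$ bidders to the currency it reads. So $K\ge C\sigma$ ensures lightness everywhere. ∎

## 4. Buyers and the hardness proof

A *gadget* is a set of agents and goods, in which some non-currency goods are called *tokens*. Its agents like only its goods and $h$. Outside agents may like its tokens. They like none of its other goods, except that reference agents like its currencies as usual. Its *size* is its number of agents plus its total supply.

A gadget is a **$P$-buyer** if the following holds in every market as above that contains it, for every $\alpha$-EF and PO allocation with supporting prices. Either a solution can be computed from the prices in polynomial time, or both of these statements are true:

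- **(T1)** Every token has price at least $P$.
- **(T2)** If no outside agent holds a token, then some agent holds at least $1-\Delta$ units of tokens.

**A $1/10$-buyer.** Take one token $a$ of supply 2, a bid of $1/10$ on it in base $h$, and one more agent with utility $\Lambda$ for $h$ and $1/8$ for $a$. Lemma 2 gives (T1).

If no outside agent holds $a$, then a bidder does, so $p_a=1/10$. The extra agent has utility at least $1/4$, so she holds $h$ and has weight at least 1. She therefore does not hold $\varnothing$. She holds at most $4/\Lambda$ of $h$, so (T2) follows for $\Lambda\ge4L$.

**Proposition 5 (amplification).** Let $1/10\le P\le8$. From a $P$-buyer we can construct a $(1+\varepsilon/8)P$-buyer in polynomial time. The size grows by a factor polynomial in $n$.

**Hardness, given Proposition 5.** Apply the proposition $O(1/\varepsilon)$ times to obtain a $P$-buyer of polynomial size with $P>8$. Add $h$ and the reference agents, and give the reference agents utility 8 for its tokens.

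Take any $\alpha$-EF and PO allocation and compute supporting prices. Suppose they yield no solution. By (T1) and Lemma 1(c), no reference agent holds a token. By (T2), some bundle has reference utility at least $8(1-\Delta)>4$. This contradicts Lemma 1(a). ∎

The next two sections prove Proposition 5.

## 5. The amplifier

Set
$$Q=(1+\varepsilon/4)P,\qquad P'=(1+\varepsilon/8)P,\qquad J=100BL.$$
For $0\le\ell\le L$, set
$$u_\ell=1-\ell\Delta,\qquad \tau_\ell=(16JL)^{\ell-L-1}.$$
Write $\tau=\tau_0$ and $\beta=10\tau$. All of these are constants. Note that $1/10<Q\le10$ and $P'/Q\le1-2\Delta$.

The integers $Z,Y,d,\kappa,D$ are chosen at the end of this section. Put
$$N=3^d,\qquad n_\ell=Y^{L-\ell}D,\qquad M=n_0/N.$$

### Zones

The gadget has one *zone* for each leaf of a complete $n$-ary tree of height $L$. A zone has populations $G_0,\dots,G_{L-1}$.

- $G_0$ consists of $N$ *classes* $H_1,\dots,H_N$ of $M$ agents each, and $1000n_1$ *keepers*.
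- For $1\le\ell<L$, $G_\ell$ has $n_\ell$ agents.

Write $G_{\le\ell}$ and $G_{<\ell}$ for the corresponding unions.

Each zone has $L+1$ private copies of the given $P$-buyer, indexed by $0,\dots,L$. We call their tokens *old tokens*, and let $T$ be the total supply of old tokens in one zone. The utilities of the zone's agents are as follows.

| Good | Supply | Liked by | Utility |
|---|---|---|---|
| rung $r_0$ | $\lvert G_0\rvert-3n_1$ | $G_0$ | $1$ for keepers, $1+\beta$ for class members |
| rung $r_\ell$, $1\le\ell<L$ | $2n_\ell-n_{\ell+1}$ | $G_{\le\ell}$ | $u_\ell$ |
| new token $a_k$, $k\le N$ | $M+1$ | $H_k$ | $1+\beta$ |
| old tokens of copy $\ell$ | as given | $G_{\le\ell}$ | $u_\ell+1-\varepsilon/2$ |
| currency $m$ | $2n_1$ | all | $J$ |
| currency $c_\ell$, $0\le\ell<L$ | $1$ | $G_\ell$ | $\Delta n_\ell/10$ |
| currency $e_\ell$, $0\le\ell<L$ | $3n_{\ell+1}$ | $G_0$ | $Z$ |
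| currency $c'_k$, $k\le N$ | $1$ | $H_k$ | $\kappa$ |
| $h$ (global) | $1$ | all | $\Lambda/Q$ |

The face value of each new currency is the listed utility. The tokens of the new gadget are the goods $a_k$ of all zones.

We treat $r_L=\varnothing$ as the last rung. The supplies satisfy
$$s_m+s_{r_0}+\dots+s_{r_{\ell-1}}=|G_{<\ell}|-n_\ell\qquad(1\le\ell\le L).\tag{1}$$

### The selector

In each zone, place the classes at the leaves of a ternary tree of depth $d$. The value of a node is the maximum of $\pi(c'_k)$ over the leaves below it. Put $\gamma=\tau Q/d$.

At a node whose children have values $\mu_1,\mu_2,\mu_3$, compute
$$\xi=\Big(\frac{\mu_1-\mu_3}{\gamma},\frac{\mu_2-\mu_3}{\gamma}\Big),\qquad(\varphi_1,\varphi_2)=\varphi(\operatorname{clip}\xi),\qquad\varphi_3=0.$$
Child $j$ has score $\mu_j-\gamma\varphi_j$. Its penalty is the largest of the three scores minus its own. Let $\mathrm{pen}_k$ be the sum of the penalties on the path to leaf $k$. Class $k$ is *selected* if $\mathrm{pen}_k=0$.

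If all three scores at a node are equal, then $\xi$ is a fixed point of $\varphi$. Also, a child of penalty zero has value within $\gamma$ of its parent's value. So, unless some $\xi$ is a solution,
$$\text{between 1 and $2^d$ classes are selected, and each has }\pi(c'_k)\ge\max_j\pi(c'_j)-\tau Q.\tag{2}$$

Apply Lemma 4 with base $h$ to obtain currencies of rate $1+\eta'\mathrm{pen}_k$, where $\eta'>0$. Bid $P'$ on $a_k$ in the $k$th of these currencies.

### The controller

For each zone $\zeta$, set $A_0(\zeta)=1$. Then, for $\ell=0,\dots,L-1$, define the following in order.

1. For each zone $\zeta$, using its own currency $c_\ell$, put
$$v_\ell(\zeta)=\min\Big\{A_\ell(\zeta),\ \operatorname{clip}\frac{\pi(c_\ell)/Q-1+\tau_\ell}{\tau_\ell/2}\Big\}.$$
2. For each node $\nu$ of height $\ell$ in the tree of zones, let $X_\nu$ be the maximum of $v_\ell$ over the zones below $\nu$. Leaves have height 0.
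3. For each family of $n$ siblings of height $\ell$, with vector of values $X$, put $y=X-\psi(X)$. Let $y_\ell(\zeta)$ be the coordinate belonging to the height-$\ell$ ancestor of $\zeta$.
4. Put $A_{\ell+1}(\zeta)=\operatorname{clip}\min\{10v_\ell(\zeta),\,20y_\ell(\zeta)-1\}$.

For each $\ell$, compute the values $y_\ell$ by a separate circuit. It reads only the currencies $c_j$ with $j\le\ell$. By Lemma 4, with the zones' currencies $c_0$ as bases, we obtain for each zone a currency of rate
$$\pi(c_0)+\eta_\ell\,y_\ell(\zeta).$$
Bid $Z$ on that zone's $e_\ell$ in this currency.

### Parameters

The order of these choices matters.

1. The controller circuits have constant depth, constant $V$ and polynomial size. Use $K=C\sigma$, so that $\eta_\ell\ge1/\mathrm{poly}(n)$. Choose a polynomial $Z$ larger than $200B/\tau$ and than every $1100B/\eta_\ell$. In particular $Z\ge J$.

2. In the level-$\ell$ circuit take $S=O(Zn_{\ell+1})$, enough to support the bids on $e_\ell$. Then at most $\mathrm{poly}(n)\cdot n_{\ell+1}$ helpers and keepers like $c_\ell$, where the polynomial does not depend on $Y$ or $D$. Choose a polynomial $Y\ge10^4BLZ$ that makes them light for $c_\ell$.

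3. Let $d$ be least with $(2/3)^dY^L\le\Delta/100$. Then $N$ is polynomial in $n$, and $2^dM\le\Delta D/100$.

4. Use $S=1$ in the selectors. Choose $\kappa\ge\max(Z,16BLT)$ so that the helpers reading $c'_k$ are light for it. Their number does not depend on the selector's $K$.

5. Let $D$ be the least multiple of $N$ with $D\ge20L(2T+N\kappa)$. Finally, take the selector's $K$ large enough to support the bids on the $a_k$.

The resulting size is at most $\mathrm{poly}(n)$ times the size of the given buyer.

## 6. Analysis of the amplifier

From the prices we can compute every vector $\xi$ and $X$ above. Assume that none is a solution and that no copy of the old buyer yields one. Then (2) holds, and the copies satisfy (T1) and (T2). We must prove (T1) and (T2) for the new gadget, with $P'$ in place of $P$.

### Basic facts

Fix a zone, and let $W$ be the largest weight in $G_0$.

**(F1)** *Every zone agent has $1/40\le U_i\le5B$ and $w_i\le(1+\tau)Q\le11$. She holds currency mass at most $\Delta/25$. Moreover $\pi(m)\ge(1-\Delta/20)w_i$, and $\pi(c)\ge(1-5B/Z)w_i\ge(1-\tau/4)w_i$ for every currency $c\notin\{h,m\}$ that she likes.*

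By Lemma 1(a), currencies give her at most $4B$, and other goods give at most 2. The lower bound on $U_i$ is Lemma 1(b). The face value of $m$ is $J$, and her other currencies have face value at least $Z\ge J$. This gives the mass bound. The bounds on the weight and the rates follow from (P2).

**(F2)** *If no zone agent holds an old token of copy $\ell$, then all agents in $G_{\le\ell}$ have utility at least $u_\ell+3\Delta$. This happens whenever $p_{r_\ell}=0$.*

By (T2) for that copy and $\alpha$-EF, their utility is at least
$$\frac{(1-\Delta)(u_\ell+1-\varepsilon/2)}{2-\varepsilon}\ge u_\ell+\frac\varepsilon4-2\Delta\ge u_\ell+3\Delta.$$
If $p_{r_\ell}=0$, a zone agent holding such a token would have $w_i(1-\varepsilon/2)\ge P$, by (T1) and (P1). This is impossible because $(1+\tau)(1+\varepsilon/4)(1-\varepsilon/2)<1$.

This is the step that needs $\alpha<2$.

**(F3)** *We always have $W\ge1/20$. If $p_{r_0}=0$, then $W\ge Q$.*

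Suppose no zone agent holds an old token of copy 0, as is the case when $p_{r_0}=0$. Then everyone in $G_0$ has utility at least $1+3\Delta$. Rungs and new tokens give each of them at most $1+\beta$. Their remaining goods other than $h$ have total value at most
$$(2J+6Z)n_1+\Delta n_0/10+2T+N\kappa<\Delta n_0.$$
So some member of $G_0$ holds $h$ and has weight at least $Q$. In the other case, some member of $G_0$ holds an old token and has weight at least $P/2\ge1/20$.

By (F1) and (F3), the currencies $m$, $c_0$ and $e_\ell$ have rates above $4/B$. They are therefore sold out, and no reference agent holds them.

**(F4)** *If $\pi(c_\ell)>1/B$, then at least $D$ agents of $G_\ell$ hold $c_\ell$, and for $\ell=0$ at least $D$ class members do. If $\pi(c'_k)>1/B$, then at least $2LT$ members of $H_k$ hold $c'_k$. Each such holder has weight at least the rate of the currency.*

Reference agents hold none of the currency, and helpers and keepers hold at most half of it. Each remaining holder has face value at most $4B$. The counts follow from the choices of $Y$ and $\kappa$. The weight bound is (P1).

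So all circuit inputs have rates at most 11, and $\pi(c_0)\in[4/B,B/4]$. Lemma 4 applies to every circuit. In particular $p_{a_k}\ge P'(1+\eta'\mathrm{pen}_k)$, which proves **(T1)**.

Call level $\ell$ of a zone *dry* if no zone agent holds $e_\ell$, and *flooded* if $G_0$ holds all of $e_\ell$.

**(F5)** *Level $\ell$ of zone $\zeta$ is dry if $y_\ell(\zeta)\ge1/20$, and flooded if $y_\ell(\zeta)\le-1/20$.*

By (F1) and (F4),
$$W-55B/Z\le\pi(c_0)\le W,\qquad\pi(e_\ell)\ge W-55B/Z.$$
Also $55B/Z<\eta_\ell/20$. In the first case the bid forces $\pi(e_\ell)>W$, so no member of $G_0$ holds $e_\ell$. In the second case $\pi(e_\ell)$ exceeds the bidders' base rate, so no bidder holds $e_\ell$.

### Setting up (T2)

Suppose for contradiction that no outside agent holds a new token, and that no agent holds at least $1-\Delta$ units of new tokens. The class $H_k$ cannot exhaust $a_k$, so a bidder holds it, and
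$$p_{a_k}=P'(1+\eta'\mathrm{pen}_k).$$

**From now on, divide all weights, prices and rates, and also $P'$, by $Q$.** In these units, zone agents have weight at most $1+\tau$, those holding $h$ have weight at least 1, and $P'\le1-2\Delta$.

Call level $\ell$ of a zone *high* if $\pi(c_\ell)>1-\tau_\ell$, and *very high* if $\pi(c_\ell)\ge1-\tau_\ell/2$. Note that (F4) applies to any of its currencies whose rate in the new units is at least $1/2$.

**Lemma 6.** If level 0 of a zone is high, then $p_{r_0}\le P'$.

*Proof.* Suppose $p_{r_0}>P'$. We first show that
$$u_\ell-p_{r_\ell}\le1-P'+\tau\qquad(1\le\ell\le L).\tag{3}$$
The rungs $r_1,\dots,r_{L-1}$ and the old tokens have total supply at most $4n_1$. Some keeper holds at most $1/250$ of these goods, and so gets less than $1/40$ from them.

If she holds $r_0$, then (P1) gives $p_{r_\ell}\ge p_{r_0}-(1+\tau)(1-u_\ell)$, and (3) follows. Otherwise, by (F1), she holds both $\varnothing$ and a currency. Since $W>1-\tau$, the rate bounds in (F1) show that her weight is at least $1-\Delta$. Hence $p_{r_\ell}\ge(1-\Delta)u_\ell$, and (3) follows again.

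By (F4), some class member has weight above $1-\tau$, so $\max_j\pi(c'_j)\ge1-2\tau$. Take a selected class $k$. By (2), $\pi(c'_k)\ge1-3\tau$. By (F4), some member $i$ of $H_k$ has $w_i\ge1-3\tau$ and holds at most $\Delta/2$ units of old tokens.

She does not hold $r_0$, because $a_k$ has the same utility and the lower price $P'$. For $1\le\ell\le L$, inequality (3) gives
$$\big(w_i(1+\beta)-P'\big)-\big(w_iu_\ell-p_{r_\ell}\big)\ge-\tau+w_i\beta+(w_i-1)(1-u_\ell)\ge-\tau+5\tau-3\tau>0.$$
So she holds no rung at all, not even $\varnothing$. Her currencies have mass at most $\Delta/25$. She therefore holds at least $1-\Delta$ units of $a_k$, contrary to our assumption. ∎

Call the old tokens, the new tokens and the currencies $c'_k$ *minor* goods. If level 0 is high, then by Lemma 6 an unselected class has $p_{a_k}>p_{r_0}$, so its members hold no new tokens. In such a zone, the total mass and the total utility that zone agents get from minor goods are both at most
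$$2T+N\kappa+2\cdot2^dM\le\Delta D/10.\tag{4}$$

### The ladder

**Lemma 7.** Let $0\le\ell\le L$. Suppose that all levels $j<\ell$ of a zone are high and dry. If $\ell<L$, suppose also that level $\ell$ is flooded. Then $\ell<L$, and level $\ell$ is very high.

*Proof.* First let $\ell=0$. The zone's agents hold all of $m$ and $e_0$. Together with $r_0$, these goods have supply $|G_0|+2n_1$, which exceeds the number of zone agents. So $r_0$ is not sold out and $p_{r_0}=0$. By (F3) and (F1), $\pi(c_0)\ge1-\tau/4$.

Now let $\ell\ge1$, so that (4) holds.

*Step 1: $p_{r_\ell}=0$, and at least $D/2$ agents of $G_{<\ell}$ hold $r_\ell$.*

Let $1\le j\le\ell$. By (1), the goods $m,r_0,\dots,r_{j-1}$ leave at least $n_j$ units of the mass of $G_{<j}$ unfilled. Each of the following three groups fills at most $n_j/10$ of it:

- the goods $e_{\ell'}$ with $\ell'\ge\ell$ (the earlier levels are dry);
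- the minor goods;
- $h$ together with $c_0,\dots,c_{L-1}$.

So $G_{<j}$ holds at least $n_j/2$ units of $r_j,\dots,r_L$. These agents value $r_{j-1}$ more than those rungs, so $p_{r_{j-1}}>0$. Thus $r_0,\dots,r_{\ell-1}$ are sold out.

If $\ell<L$, the goods $m,r_0,\dots,r_\ell,e_\ell$ have total supply $|G_{\le\ell}|+2n_{\ell+1}$, which exceeds the number of zone agents. So $r_\ell$ is not sold out and $p_{r_\ell}=0$. For $\ell=L$ this price is zero by definition. Consequently no agent of $G_{\le\ell}$ holds a rung $r_j$ with $j>\ell$. Taking $j=\ell$ in the count above completes the step.

*Step 2: lower bounds on the prices of the rungs.*

The supply of $m$ exceeds the number of zone agents outside $G_0$, so some member of $G_0$ holds $m$. Her weight is at most $1+\tau$. By (P1),
$$p_{r_j}\ge p_m-(J-u_j)-\tau J\qquad\text{for all }j.\tag{5}$$

*Step 3: we have*
$$p_m\ge(1-\tau_\ell/4)(J-u_\ell).\tag{6}$$

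By (P1), it suffices to find a zone agent who holds $r_\ell$ and has weight at least $1-\tau_\ell/4$. Put $\tau'=\tau_{\ell-1}$, so that $\tau_\ell/4=4\tau'JL$ and $\beta\le\tau'J$.

By (F4), at least $D$ agents of $G_{\ell-1}$ have weight above $1-\tau'$. By (4) and (F1), one of them holds a rung, which must be $r_{\ell-1}$ or $r_\ell$. If she holds $r_\ell$, we are done. Otherwise (P1) gives
$$p_m-p_{r_{\ell-1}}\ge(1-\tau')(J-u_{\ell-1}-\beta)\ge J-u_{\ell-1}-2\tau'J.$$
Put $\delta_m=J-u_{\ell-1}$ and $\delta_{r_j}=u_j-u_{\ell-1}$. Combining the last inequality with (5) gives
$$p_g-p_{r_{\ell-1}}\ge\delta_g-3\tau'J\qquad\text{for }g\in\{m,r_0,\dots,r_{\ell-2}\}.\tag{7}$$

By Step 1 and (4), some agent $i\in G_{<\ell}$ holds $r_\ell$ and gets less than $\Delta$ from minor goods. By (F2), $U_i\ge u_\ell+3\Delta$. So she holds a non-minor good $g$ of utility above $u_\ell+2\Delta>u_{\ell-1}+\beta$.

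If $g$ is $h$, a currency $c_j$ with $j<\ell$, or one of the $e_j$, then $w_i\ge1-2\tau'$, by (P1), (F1) and the highness of the earlier levels. Otherwise $g$ is covered by (7), and $\delta_g\ge\Delta$. Comparing $g$ with $r_{\ell-1}$ in (P1) gives
$$w_i(\delta_g+\beta)\ge\delta_g-3\tau'J,$$
so $w_i\ge1-4\tau'JL$. In both cases (6) follows.

*Step 4: conclusion.*

If $\ell=L$, then (5) and (6) give
$$p_{r_0}\ge1-\tau_LJ/4-\tau J\ge1-\Delta>P',$$
contradicting Lemma 6. So $\ell<L$.

By (F2), every agent in $G_\ell$ has utility at least $u_\ell+3\Delta$. Rungs give each of them at most $u_\ell$. The currency $c_\ell$ and the old tokens give them less than $\Delta n_\ell$ in total. So one of them holds $h$ or $m$.

In the first case her weight is at least 1. In the second case it is at least $1-\tau_\ell/4$, by (P1), (6) and $p_{r_\ell}=0$. Now (F1) gives $\pi(c_\ell)\ge1-\tau_\ell/2$. ∎

### Completing Proposition 5

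By the definition of the controller and (F5), if $A_\ell(\zeta)>0$ then all levels $j<\ell$ of $\zeta$ are high and dry.

We claim that every node of height $\ell$ has a zone below it with $A_\ell=1$. This is true for $\ell=0$. Assume it for some $\ell<L$, and consider the $n$ children of a node of height $\ell+1$. Their vector $X$ is not a solution, so some child $\nu$ has $|y_\nu|>1/10$.

Suppose $y_\nu<-1/10$. Then $X_\nu<1$. Take a zone below $\nu$ with $A_\ell=1$. Its level $\ell$ is flooded by (F5), and hence very high by Lemma 7. So this zone has $v_\ell=1$, which gives $X_\nu=1$, a contradiction.

Therefore $y_\nu>1/10$, and so $X_\nu>1/10$. A zone attaining the maximum in $X_\nu$ has $A_{\ell+1}=1$. This proves the claim.

At the root we obtain a zone in which all $L$ levels are high and dry. This contradicts Lemma 7 with $\ell=L$. So **(T2)** holds, which proves Proposition 5 and the hardness part of the Theorem. ∎

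## 7. The endpoint $\alpha=2$

Both for matching markets and in the model of [3], the lotteries form an explicit polytope $\{x\ge0:Ax=b\}$ that is closed under exchanging two agents' shares. We add a rounding step to the Nash bargaining guarantee of [4].

Let $0<t\le1$. By the ellipsoid method, maximize $\sum_i\log U_i$ to within an error smaller than $\log(1+t^2/8)$, omitting agents whose utilities are all zero. Then use an LP to maximize $\sum_iU_i$ without lowering any utility. The result $x$ is PO and satisfies the same error bound. The time is polynomial in the input size and $\log(1/t)$.

The lottery $x$ is $(2+t)$-EF. Indeed, suppose $u_i(x_j)>(2+t)U_i$. Exchanging the shares of $i$ and $j$ with probability $s=t/4$ would multiply the product of the utilities by at least
$$(1+s(1+t))(1-s)\ge1+t^2/8,$$
contradicting the error bound.

Let $\mathcal F$ be the face on which all zero coordinates of $x$ vanish. Since $x$ lies in its relative interior, every point of $\mathcal F$ maximizes the same positively weighted sum of utilities as $x$. So every point of $\mathcal F$ is PO. Now solve the LP
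$$\min\{\omega\ge0:\ x'\in\mathcal F,\ \ u_i(x'_j)-2u_i(x'_i)\le\omega\ \text{ for all }i,j\}.$$
Its value is at most $t$ times the largest utility. Its encoding length is polynomial in the input size, independently of $t$. So its value is either zero or at least $2^{-\mathrm{poly}}$. For a suitable exponentially small $t$ the value is zero, and an optimal $x'$ is exactly 2-EF and PO. This completes the proof of the Theorem. ∎
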